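# MIXED SUPERCONDUCTING PHASES IN THE MEAN FIELD THEORY OF TRIPLET BOSONS IN NICKELATES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The disproportionated state of orthonickelates $RNiO_3$ can be modelled by hard-core spin-triplet bosons. Existing mean field phase diagrams of this model contain only pure phases, since phases with several order parameters were thought always to lose to phase separation. We minimize the mean field potential over all on-site density matrices and prove that two mixed superconducting phases are thermodynamically stable on open sets of parameters. One is an antiferromagnetic superconductor. The other has charge, magnetic and superconducting order at once. We give explicit conditions for coexistence and find the temperature that separates the two phases at strong coupling. Both phases are of thermal origin: for fixed couplings with $V\ne J+t^2/J$, every superconducting equilibrium state is pure at sufficiently low temperature.

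**Keywords**: orthonickelates, triplet bosons, mean field approximation, supersolid, phase separation.

## INTRODUCTION

Rare-earth orthonickelates $RNiO_3$ display a metal-insulator transition, charge disproportionation and antiferromagnetism [1,2]. In the anti-Jahn-Teller picture their disproportionated state reduces to composite spin-triplet bosons on a non-magnetic lattice [3]. Ryumshin, Nuzhin, Panov and Moskvin [4] built the mean field phase diagrams of this model from the charge-ordered (CO), antiferromagnetic (AFM) and boson superfluid (BS) phases. They left the mixed phases as a separate problem and concluded from preliminary results that phase separation is universal. The conclusion was restated in [5] and supported there by classical Monte Carlo simulation at one set of couplings. Later papers treat pure phases and magnetic structures in a larger on-site basis [6,7].

The question goes back to the lattice theory of supersolids [8,9]. For spinless hard-core bosons with nearest-neighbor repulsion, phase separation wins [10,11]. It also wins in simulations of the two-component bosonic $t$-$J$ model [12], although magnetism and superfluidity were seen to coexist in a modified model [13]. Mixed phases without a condensate are known in related Ising-type models [14] and are not our subject.

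Here we study the mixed phases with a condensate, without any ansatz for the order parameters. We show that the conclusion of [4,5] about these phases holds at low temperature for generic couplings, but fails at intermediate temperatures when the exchange is the smallest energy scale. All results are analytical and concern global minima of the mean field potential.

## MEAN-FIELD EQUATIONS FOR MIXED PHASES

The Hamiltonian of [4], on a bipartite lattice with $z$ neighbors and with $t,V,J>0$, is

$$\hat H=-t\sum_{\langle ij\rangle\gamma}\left(\hat B_i^{\gamma+}\hat B_j^{\gamma}+\text{h.c.}\right)+V\sum_{\langle ij\rangle}\hat n_i\hat n_j+J\sum_{\langle ij\rangle}\hat{\boldsymbol\sigma}_i\cdot\hat{\boldsymbol\sigma}_j. \tag{1}$$

A site is empty or holds one boson with spin projection $\gamma=\pm1,0$. Its most general state is

$$\rho=\begin{pmatrix}h&b^\dagger\\ b&R\end{pmatrix},\qquad n=1-h,\qquad \mathbf S=\operatorname{Tr}R\hat{\boldsymbol\sigma},\qquad s=-\operatorname{Tr}\rho\ln\rho. \tag{2}$$

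Here $R$ is a $3\times3$ block and $b_\gamma=\langle\hat B^\gamma\rangle$. Positivity gives $|b|^2\le hn$.

Put $\tau=T/z$ and $\varepsilon=\mu/z-V$, where $\mu$ is the chemical potential. For any product state, the Bogolyubov estimate of the grand potential is, up to a constant, the sum over bonds of

$$F(\rho_A,\rho_B)=\varepsilon(h_A+h_B)+Vh_Ah_B-2t\operatorname{Re}b_A^\dagger b_B+J\,\mathbf S_A\cdot\mathbf S_B-\tau(s_A+s_B). \tag{3}$$

Two sublattices $\lambda=A,B$ therefore suffice to reach the minimum over all product states. We call a global minimizer of $F$ an *equilibrium state*. It has charge order if $n_A\ne n_B$, magnetic order if $\mathbf S_A\ne\mathbf S_B$, and a condensate if $b\neq0$.

This definition accounts for phase separation. The grand potential of a Maxwell mixture is the weighted mean of those of its components. If no pure phase minimizes $F$, the equilibrium state thus has a strictly lower free energy than every mixture of pure phases with the same concentration.

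For $\tau>0$ an equilibrium state satisfies

$$\rho_A=\frac{e^{-H_A/\tau}}{\operatorname{Tr}e^{-H_A/\tau}},\qquad H_A=\begin{pmatrix}E_A&-tb_B^\dagger\\-tb_B&G_A\end{pmatrix},\qquad E_A=\varepsilon+Vh_B,\qquad G_A=J\,\mathbf S_B\cdot\hat{\boldsymbol\sigma}. \tag{4}$$

Every such relation also holds with $A\leftrightarrow B$. In particular, $b_A$ and $b_B$ vanish together. The blocks of $[H_A,\rho_A]=0$ give

$$(E_A-G_A)b_A=t(R_A-h_A)b_B, \tag{5}$$

$$[G_A,R_A]=t\,(b_Bb_A^\dagger-b_Ab_B^\dagger). \tag{6}$$

Taking the trace of (6) with $\hat{\boldsymbol\sigma}$, we get

$$J\,|\mathbf S_A\times\mathbf S_B|\le2t\,|b_A||b_B|. \tag{7}$$

An equilibrium state at $\tau>0$ also obeys the alternative

$$\mathbf S_A=\mathbf S_B=0\qquad\text{or}\qquad\mathbf S_A\cdot\mathbf S_B<0. \tag{8}$$

To see this, rotate each $\rho_\lambda$ by $U(3)$ so that $b_\lambda$ is a nonnegative multiple of the state $\gamma=0$. Then average over the $U(2)$ acting on $\gamma=\pm1$. The spins now vanish, $h_\lambda$ is unchanged, and the hopping and entropy terms of $F$ have not increased. Hence $\mathbf S_A\cdot\mathbf S_B\le0$. In case of equality, strict concavity of the entropy shows that each $\rho_\lambda$, and so each $G_\lambda$, was already invariant under a $U(2)$ subgroup. The eigenvalues of $G_A$ are $0,\pm J|\mathbf S_B|$, so this forces the spins to vanish.

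We need two stability conditions. At a diagonal state with weights $p_i$, the second-order change of $-s$ is

$$\frac12\sum_{ij}\frac{|\delta\rho_{ij}|^2}{\ell(p_i,p_j)},\qquad \ell(p,p')=\int_0^1p^xp'^{\,1-x}dx. \tag{9}$$

If $b=0$, the spins are collinear by (4), and both states are diagonal in one basis, with weights $h_\lambda,p_{\lambda\gamma}$. Stability against a condensate then requires

$$t^2\chi_{A\gamma}\chi_{B\gamma}\le1,\qquad\chi_{\lambda\gamma}=\frac{\ell(p_{\lambda\gamma},h_\lambda)}{\tau}=\frac{p_{\lambda\gamma}-h_\lambda}{E_\lambda-G_{\lambda\gamma}}. \tag{10}$$

If $b\neq0$ and the spins vanish, then $b_A$ is a positive multiple of $b_B$. The levels of $H_A$ are $0,0,-\alpha_A,E_A+\alpha_A$ with $\alpha_A>0$. The two zero modes are orthogonal to $b$, and each has weight $q_A$, where

$$\alpha_A(\alpha_A+E_A)=t^2|b_B|^2,\qquad q_A^{-1}=2+e^{\alpha_A/\tau}+e^{-(E_A+\alpha_A)/\tau}. \tag{11}$$

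A common $U(3)$ rotation turns the zero modes into $\gamma=\pm1$ without changing $F$. Changing their weights to $q_A\pm a$ and $q_B\mp a$ adds $a^2(\tau/q_A+\tau/q_B-4J)$ to $F$ at second order. Stability against magnetism therefore requires

$$\min(q_A,q_B)\le\tau/2J. \tag{12}$$

Finally, at $h=0$ the functional (3) describes a spin-1 antiferromagnet with $T_N=2zJ/3$. For $T<T_N$ its minimizers are the Néel states with $|\mathbf S_\lambda|=m=\mathcal M(y)$, where $y>0$ solves

$$\tau y=J\mathcal M(y),\qquad\mathcal M(y)=\frac{2\sinh y}{Z},\qquad Z=1+2\cosh y. \tag{13}$$

Since $\mathcal M'=(Z+3)/Z^2$ decreases, the root is unique and $J\mathcal M'(y)<\tau$.

## RESULTS

### Coexistence of the condensate and magnetic order

*Let $0<T<T_N$, $\varepsilon>0$ and $\eta=e^{-\varepsilon/\tau}$. Suppose that*

$$t(1-\eta)>(Z+\eta)\left(\varepsilon+\frac{V\eta}{3}\right), \tag{14}$$

$$\frac{t^2}{V}\left(1-\frac{\tau}{J}\right)<\tau\ln\left(\frac{2J}{\tau}-2-\eta\right). \tag{15}$$

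*Then every equilibrium state has both $b\ne0$ and $\mathbf S_A\cdot\mathbf S_B<0$.*

Assume first that $b=0$. By (4), $|\mathbf S_A|\le\mathcal M(J|\mathbf S_B|/\tau)$ and conversely, so both spins are at most $m$. Since $E_\lambda\ge\varepsilon$,

$$h_\lambda\le\frac\eta3,\qquad E_\lambda\le\varepsilon+\frac{V\eta}3,\qquad p_{\lambda0}-h_\lambda\ge\frac{1-\eta}{Z+\eta}.$$

Condition (14) then gives $t\chi_{\lambda0}>1$ on both sublattices, contrary to (10).

Assume next that $b\ne0$ and the spins vanish, and put $q=\min(q_A,q_B)$. Positivity of $\rho_B$ gives $|b_B|^2\le h_B(1-2q_B)$. As $E_A>Vh_B$, equation (11) yields $\alpha_\lambda\le t^2(1-2q)/V$. By (12), the number $x=1/q-2$ is at least $2J/\tau-2$. The second equation in (11) now gives

$$\frac{x+2}{x}\ln(x-\eta)\le\frac{t^2}{V\tau}.$$

The left side increases with $x$, because its derivative is at least $(x+2-2\ln x)/x^2>0$. The inequality therefore also holds at $x=2J/\tau-2$, where it contradicts (15). Together with (8), this proves the statement.

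The conditions can be met at every $0<T<T_N$: take $t=2Z\varepsilon$, fix a large ratio $VJ/t^2$, and let $\varepsilon$ be large. An explicit example on the cubic lattice is

$$t=20J,\qquad V=600J,\qquad T=3J=\tfrac34T_N,\qquad\varepsilon=3J.$$

Here $\eta=e^{-6}$. Since $\mathcal M(1.49)<0.745$, we have $y<1.49$ and $Z<5.663$. The left side of (14) exceeds $19.9J$, while the right side is below $19.81J$. The left side of (15) is $J/3$, while the right side exceeds $0.345J$.

The inequalities are strict, so they hold on an interval of $\mu$. The equilibrium concentration increases strictly with $\mu$: it is monotone by concavity of the grand potential, and by (4) one state cannot be a minimizer at two values of $\mu$. The mixed region therefore has nonzero area in the $(n,T)$ plane.

The mechanism is simple. In a perfect Néel state the sublattices hold orthogonal spin states, which blocks coherent hopping. Thermal excitation of the spins restores an amplitude of about $t/Z$, which is the content of (14). By (15), the repulsion keeps the condensate too weak to destroy the magnetic order.

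### The two mixed phases

To decide whether charge order is present as well, define

$$K(y)=\left(\frac{\sinh y}{y}+\frac12+\frac{3}{2Z}\right)\left(\cosh y-\frac{\sinh y}{y}\right). \tag{16}$$

The second factor increases from $0$ to $\infty$. The first is nondecreasing, since $Z^2\ge9\cosh y$ gives $(\sinh y/y)'\ge y/3\ge3\sinh y/Z^2$. Thus $K=1$ has a single root $y_*$. From $K(1.13)\approx0.997$ and $K(1.14)\approx1.018$ we get $y_*\approx1.13$. By (13) it corresponds to $T_*\approx0.83\,T_N$.

*Set $J=1$, fix $0<T<T_N$ with $T\ne T_*$, and let $V=\varepsilon^3$ with $\varepsilon$ sufficiently large. There is a threshold $t_c=Z\varepsilon(1+o(1))$ such that the pure AFM phase is the only equilibrium phase for $t\le t_c$. Just above $t_c$ a condensate appears continuously, and the magnetic order survives.*

- *For $T>T_*$, every equilibrium state has $n_A=n_B$ and $\mathbf S_A=-\mathbf S_B\ne0$. This is an antiferromagnetic superconductor.*
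- *For $T<T_*$, every equilibrium state has $n_A\ne n_B$, so all three orders coexist.*

*Each of the two phases occupies an open set of parameters.*

In the derivation $\varepsilon\to\infty$ and $t\le2Z\varepsilon$. The positive constants $c,C$ depend only on $\tau$.

**The AFM solution.** At $b=0$, equations (4) reduce to $h_A=h_A^0$ and $|\mathbf S_A|=m_A^0$, where

$$h_A^0=\frac{e^{-E_A/\tau}}{1+2\cosh(|\mathbf S_B|/\tau)+e^{-E_A/\tau}},\qquad m_A^0=(1-h_A^0)\,\mathcal M(|\mathbf S_B|/\tau). \tag{17}$$

For $0\le h_\lambda\le1$ and $|\mathbf S_\lambda|$ near $m$, this map is a contraction. Indeed, $\partial m_A^0/\partial|\mathbf S_B|$ is close to $\mathcal M'(y)/\tau<1$, and all other derivatives are $O(V\eta)$. The fixed point is the AFM phase. Its parameters $h_*,m_*,E_*$ are exponentially close to $0,m,\varepsilon$.

In this phase $p_{A\gamma}=p_{B,-\gamma}$ and $p_{A1}p_{A,-1}=p_{A0}^2$. The Cauchy–Schwarz inequality for the integral (9) shows that $\chi_{A\gamma}\chi_{B\gamma}$ is strictly larger for $\gamma=\pm1$ than for $\gamma=0$. We define $t_c^{-2}=\chi_{A1}\chi_{B1}$. Then (10) gives $t_c=Z\varepsilon(1+o(1))$.

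**Global minimality for $t\le t_c$.** We have $Vh_Ah_B-2t|b_A||b_B|\ge-t^2/V\to0$. Compare an equilibrium state with the Néel state at $h=0$. This shows first that $h_\lambda\to0$, and then, by continuity of the spin and entropy terms, that $\varepsilon h_\lambda\to0$ and $|\mathbf S_\lambda|\to m$. In particular,

$$\xi=\varepsilon\left(|b_A|^2+|b_B|^2\right)\to0.$$

Expand $e^{-H_A/\tau}$ in a Dyson series in $f=tb_B$. In the eigenbasis of $G_A$, with phases chosen so that $f_\gamma\ge0$, all terms are nonnegative. Each time interval spent in the empty state contributes at most $1/E_A$. Each further visit to that state thus costs a factor $O(|f|^2/E_A)=O(\xi)$. Keeping the leading terms, we obtain

$$b_A=t\,\Xi_Ab_B,\qquad\Xi_A=\chi(E_A,G_A)\,[1+O(\xi)],$$

$$|\mathbf S_A|=m_A^0+O(\xi),\qquad h_A=h_A^0+\Theta_A+O(\eta\xi),\qquad c|b_A|^2\le\Theta_A\le C|b_A|^2. \tag{18}$$

Here $\chi(E,G)$ is the matrix of susceptibilities (10) of the Gibbs state with $f=0$.

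The contraction property gives $|\mathbf S_\lambda|=m_*+O(\xi)$ and $h_\lambda=h_*+\Theta_\lambda+O(V\eta\xi)$. By (7) and (8), the angle between $\mathbf S_A$ and $-\mathbf S_B$ is $O(\xi)$. The matrix $E\chi(E,G)$ is of order one, has bounded derivatives in $G$, and has derivative $O(1/\varepsilon)$ in $\ln E$.

Suppose that $b\ne0$. Then $b_A=t^2\Xi_A\Xi_Bb_A$, so

$$0\le\ln\left(t^2\|\Xi_A\Xi_B\|\right)\le\ln\frac{t^2}{t_c^2}-\left(1-\frac C\varepsilon\right)\sum_\lambda\ln\left(1+\frac{V\Theta_\lambda}{E_*}\right)+C\xi. \tag{19}$$

The sum is at least $\ln(1+c\varepsilon\xi)\ge\xi\ln(1+c\varepsilon)$. For $t\le t_c$ and large $\varepsilon$, the right side of (19) is negative, a contradiction. Hence $b=0$, and the state is the AFM fixed point.

**Reduction near $t_c$.** By compactness, all equilibrium states for $t$ near $t_c$ are close to the AFM phase. Direct the Néel vector along the $z$ axis, with $S_A^z>0$. The Hessian in $(h_\lambda,R_\lambda)$ is then positive definite. A null vector would solve the linearized equations (4) with $b=0$, and by the contraction property their only solutions are rigid rotations.

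At $t_c$ the only soft modes are thus the two complex condensate amplitudes with $\gamma=\pm1$. We minimize over the other variables by the implicit function theorem. Gauge symmetry and rotations about $z$ make the result an analytic function of the squared moduli $w_\pm$ of these amplitudes. Exchange of the sublattices, combined with a rotation by $\pi$ about $x$, interchanges $w_+$ and $w_-$. With $W=w_++w_-$ and $D=w_+-w_-$, the reduced potential is therefore even in $D$. At $t_c$ it reads

$$\mathcal F=\mathcal F_0+a_1W^2+a_2D^2+O(W^3). \tag{20}$$

The coefficient $a_2$ plays the role of the spin-dependent interaction in a spin-1 gas [15].

To compute it, use the coordinates

$$\rho=e^{\mathcal A}\begin{pmatrix}\theta&0\\0&P\end{pmatrix}e^{-\mathcal A},\qquad\mathcal A=\begin{pmatrix}0&u^\dagger\\-u&0\end{pmatrix}.$$

The entropy does not depend on $u$, while

$$b=(P-\theta)u+O(u^3),\qquad h=\theta+u^\dagger(P-\theta)u+O(u^4),\qquad R=P+O(u^2).$$

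By (5), the soft modes obey $(E_*+\gamma m_*)u_{A\gamma}=tb_{B\gamma}$ and $(E_*-\gamma m_*)u_{B\gamma}=tb_{A\gamma}$. They can be normalized by

$$(p_{\lambda\gamma}-h_*)|u_{\lambda\gamma}|^2=w_\gamma\left(1\mp\gamma m_*/E_*\right), \tag{21}$$

with the upper sign for $A$. The terms of $F$ quartic in $u$ are $V(W^2-m_*^2D^2/E_*^2)+O(\varepsilon W^2)$. They contribute $O(\varepsilon)$ to $a_2$.

The terms quadratic in $u$ act as sources for $\theta$ and $P$. The source for $\theta$ is $O(VW)$, but the stiffness $\tau/h_*$ is exponentially large, so its effect is negligible. The source for $P_A$ is

$$E_*u_A^\dagger\delta P_Au_A-2t\operatorname{Re}u_A^\dagger\delta P_Ab_B+O(W\|\delta P_A\|)=-\varepsilon\,u_A^\dagger\delta P_Au_A+O(W\|\delta P_A\|).$$

Up to $O(\varepsilon W^2)$, it remains to minimize

$$\sum_\lambda\left[\frac\tau2\sum_{\gamma\gamma'}\frac{|\delta P_{\lambda,\gamma\gamma'}|^2}{\ell(p_{\lambda\gamma},p_{\lambda\gamma'})}-\varepsilon\,u_\lambda^\dagger\delta P_\lambda u_\lambda\right]+\delta S_A^z\,\delta S_B^z \tag{22}$$

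over traceless $\delta P_\lambda$. Here $p_{A\gamma}=p_{B,-\gamma}=e^{\gamma y}/Z$ and $|u_{\lambda\gamma}|^2=w_\gamma/p_{\lambda\gamma}$. The transverse spins have no source, since $u_{\lambda0}=0$.

Without the last term, the minimum of (22) is

$$-\frac{\varepsilon^2}{\tau}\left[Z(w_+^2+w_-^2)\cosh y+2Zw_+w_-\frac{\sinh y}{y}-W^2\right].$$

It is reached at $\delta S^z_{A,B}=\varepsilon(D\mp mW)/\tau$. Moving either spin away from this value by $x$ costs $\tau x^2/2\mathcal M'$. Now restore the exchange term. The staggered part of $\delta S^z$ affects only $a_1$. The uniform part adds

$$\min_x\left[\frac{\tau}{\mathcal M'}\left(x-\frac{\varepsilon D}{\tau}\right)^2+x^2\right]=\frac{\varepsilon^2D^2}{\tau(\tau+\mathcal M')}.$$

Collecting the terms in $D^2$ and using $\tau=\mathcal M/y$, we find

$$a_2=\varepsilon^2\,\frac{1-K(y)}{\tau\,(\tau+\mathcal M'(y))}+O(\varepsilon). \tag{23}$$

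**Selection of the phase.** For $t>t_c$ the AFM phase violates (10), so every minimizer has $W>0$.

If $T>T_*$, then $a_2>0$. The reduced potential is even and strictly convex in $D$, so $D=0$. After a choice of phases, the soft amplitudes are invariant under the sublattice exchange described above. They are also invariant under a rotation by $\pi$ about $z$ combined with $b\to-b$. The eliminated variables are unique, so the whole state shares both symmetries. Hence $n_A=n_B$ and $\mathbf S_A=-\mathbf S_B$ exactly.

If $T<T_*$, the reduced potential is strictly concave in $D$, so $D=\pm W$. Only one spin projection condenses. For large $\varepsilon$ and $t$ close to $t_c$, equation (21) gives

$$n_A-n_B=\frac{2m}{\varepsilon}\,D\,(1+o(1))\ne0. \tag{24}$$

Compactness and the implicit function theorem apply equally when all parameters are varied slightly. Both conclusions therefore hold on open sets, which completes the derivation.

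### Low temperatures

*Fix $t,V,J$ with $V\ne J+t^2/J$. There is $T_0>0$ such that, for $0<T<T_0$ and all $\mu$, every equilibrium state with $b\ne0$ has $n_A=n_B$ and $\mathbf S_A=\mathbf S_B=0$.*

Suppose there is a sequence of counterexamples with $\tau\to0$. By (5), $b\ne0$ requires $|\varepsilon|\le t+V+J$. We may therefore assume that $\varepsilon$ and $\rho_\lambda$ converge. The limit minimizes $F$ at $\tau=0$.

**Possible limits.** For state vectors $(\sqrt{h_\lambda},\phi_\lambda)$ put

$$X=\sqrt{h_Ah_B},\qquad Y=\sqrt{n_An_B},\qquad U=|\phi_A^\dagger\phi_B|.$$

Then $U\le Y$ and $X+Y\le1$, with $X+Y=1$ only if $n_A=n_B$. In the Cartesian spin basis,

$$\mathbf S_A\cdot\mathbf S_B=U^2-|\phi_A^T\phi_B|^2\ge U^2-Y^2,$$

with equality exactly when $\phi_B\parallel\bar\phi_A$. Set $\delta=J+\varepsilon$. At $\tau=0$ we obtain

$$F-\varepsilon\ge Q=Q_0(X,U)-\delta\,(Y^2-U^2),\qquad Q_0=(V+\varepsilon)X^2-2tXU-\varepsilon U^2. \tag{25}$$

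Equality can be attained for every allowed $X,Y,U$. The form $Q_0$ has trace $V$ and determinant $-d$, where $d=t^2+\varepsilon(V+\varepsilon)$. Our assumption on $V$ says that $d$ and $\delta$ cannot vanish together.

Write $\min Q=-e_0\le0$. The optimal $U$ is $\min(Y,tX/J)$. If $e_0>0$, homogeneity forces $X+Y=1$.

A minimizer with $X,Y>0$ has $JY<tX$. Indeed, $\min_UQ$ is continuously differentiable, and for $tX\le JY$ it equals $(V+\varepsilon-t^2/J)X^2-\delta Y^2$. If $e_0>0$, stationarity along $X+Y=1$ makes both coefficients negative, and concavity rules out a minimum. If $e_0=0$, stationarity makes both vanish, which means $V=J+t^2/J$.

When $e_0=0$ we have $d\le0$, $\delta\le0$ and $V+\varepsilon>0$. The minimizers then have either $X=U=\delta\, Y=0$, or $X,Y>0$ and $d=0$.

Now consider density matrices. At $\tau=0$, $F$ is linear in each of them, so any two vectors from the supports of a minimizing pair also minimize it. A support of dimension two or more contains a vector with $h=0$. For $e_0>0$ this forces $h_A=h_B=0$, and then $\phi_B\parallel\bar\phi_A$ allows only rank one. For $e_0=0$ and $\delta\ne0$, it forces one sublattice to be full and the other empty. For $e_0=\delta=0$, all pairs have $X=U=0$.

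Up to exchange of the sublattices, the limit is thus of one of three types:

(a) $h_A=n_B=0$, with $d\le0$.

(b) $h_A=0$ and $n_B>0$, with the bosons on $A$ and $B$ fully polarized in opposite directions. Either $\delta>0$ and $n_B=1$, or $\delta=e_0=0$ and $V>J+t^2/J$.

(c) Both states have rank one and zero spin, with $U=Y$ and $JY<tX$.

The function $\Lambda=(X+Y)^2\le1$ is concave in each concentration, so $F-\varepsilon\ge-e_0\Lambda-\tau(s_A+s_B)$ for all density matrices. Comparison with a ground state and with the unpolarized CO state gives, along the sequence,

$$e_0\Lambda+\tau(s_A+s_B)\ge\max(e_0,\tau\ln3). \tag{26}$$

**Type (a).** Here $\Lambda\to0$, so (26) forces $s_A\to\ln3$ and $R_A\to1/3$. Applying (5) on both sublattices gives

$$|b_A|\le\left[\frac{t^2}{3|\varepsilon|(V+\varepsilon)}+o(1)\right]|b_A|\le\left[\frac13+o(1)\right]|b_A|.$$

Hence $b=0$, a contradiction.

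**Type (b).** We first show that $b_\lambda\to0$, $\lim n_\lambda\ge1/2$ and $\delta\ge c\tau$. This is clear if $\lim\delta>0$. Otherwise put $r=\delta/\tau$. Compare with the CO state, and with a full polarized sublattice $A$ next to a thermal mixture of empty and oppositely polarized sites $B$. Since $e_0=0$ at $\delta=0$, we get

$$r(n_A+n_B-1)+s_A+s_B\ge\max\{\ln3,\ln(1+e^r)\}.$$

The limiting entropy is at most $\ln2$, so $\liminf r>0$. By the Gibbs variational principle, the limit of $\rho_B$ is diagonal with $n_B=\lim(1+e^{-r})^{-1}$. This proves the three claims.

The following estimates hold on either sublattice. Put $g=J|\mathbf S_B|$ and $\tilde h=h+\tau^2$. Label the eigenvectors of $G_A$ by $1,0,-1$, with eigenvalues $-g,0,g$. The excitation energies are $\Delta_0=g$ and $\Delta_{-1}=2g$.

Let $\psi_k$ be the eigenvectors of $H_A$, with energies $\epsilon_k$ and empty-state components $\psi_{kv}$. They obey $(G_j-\epsilon_k)\psi_{kj}=tb_{Bj}\psi_{kv}$. With $\pi(\epsilon)=e^{-\epsilon/\tau}/\operatorname{Tr}e^{-H_A/\tau}$, this gives

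$$b_{Aj}=tb_{Bj}\sum_k|\psi_{kv}|^2\,\frac{\pi(\epsilon_k)-\pi(G_j)}{G_j-\epsilon_k},\qquad R_{A,jj}=\sum_k\pi(\epsilon_k)|\psi_{kj}|^2.$$

The lowest level is at most $-g$. Levels above $-g+\sqrt\tau$ therefore contribute $O(\tau^{-1}e^{-1/\sqrt\tau})$ to these sums. For $j=0,-1$ it follows that

$$|b_{Aj}|\le(1+o(1))\frac{t\tilde h_A}{\Delta_j}|b_{Bj}|,\qquad R_{A,jj}=o(\tilde h_A),\qquad|\mathbf S_A|=n_A-o(\tilde h_A). \tag{27}$$

For the remaining component, eliminate $R_{A,1j}$ from (5) by means of (6):

$$\left(E_A+g-t^2\sum_{j}\frac{|b_{Bj}|^2}{\Delta_j}\right)b_{A1}=t\left(R_{A,11}-h_A-t\sum_j\frac{\bar b_{Aj}b_{Bj}}{\Delta_j}\right)b_{B1}. \tag{28}$$

By (7), the two spin axes are antiparallel up to an angle $\vartheta=O(|b_A||b_B|)$. The lowest eigenvector of $G_A$ has overlaps $O(\vartheta^2)$ and $O(\vartheta)$ with the lowest and middle eigenvectors of $G_B$. Applying (27) on sublattice $B$ and changing the basis, we find

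$$|b_{B1}|\le(1+o(1))\frac{t\tilde h_B|b_A|}{2Jn_A},\qquad|b_{B0}|^2=o(\tilde h_B),\qquad|b_{B,-1}|^2\le h_Bn_B.$$

The bracket on the right of (28) is at most $n_A+o(1)$ in modulus. Hence

$$\left[\delta+\left(V-J-\frac{t^2}{2J}\right)h_B-o(\tilde h_B)\right]|b_{A1}|\le\left(\frac{t^2}{2J}+o(1)\right)\tilde h_B|b_A|.$$

In both alternatives of type (b), this yields $|b_{A1}|\le\kappa|b_A|$ with a fixed $\kappa<1$. By (27), $|b_A|=O(\tilde h_A|b_B|)$, and likewise $|b_B|=O(\tilde h_B|b_A|)$. Since $\tilde h_A\tilde h_B\to0$, we again get $b=0$.

**Type (c).** The entropy tends to zero, so (26) gives $\Lambda\to1$ and $e_0\ge\tau$. Both sublattices have the same limiting values $n$ and $h$, with $Jn<th$.

We also have $d\ge c\tau$. If $\lim e_0>0$, the limiting form $Q_0$ is indefinite, so $\lim d>0$. Otherwise $\lim\delta<0$, so $Q\ge Q_0$. The lower eigenvalue of $Q_0$ is then at most $-e_0$, and $d\ge Ve_0$.

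By (5), $E_\lambda\to t(n-h)$. For $n=0$ this uses $b\ne0$ along the sequence. The limiting levels of $H_\lambda$ are $-th,0,0,tn$, so the ground state is simple and separated by a gap. Writing $e^{-H/\tau}$ as a contour integral of the resolvent shows that, near the limit, the Gibbs state differs from the ground-state projector by $O(e^{-c/\tau})$. The same holds for derivatives of any fixed order in the fields.

We first exclude magnetism. Put $\mathbf l_\lambda=b_\lambda^\dagger\hat{\boldsymbol\sigma}b_\lambda/h$ and $\Sigma=\sum_\lambda(|\mathbf S_\lambda|+|\mathbf l_\lambda|)$. At $G_A=0$, covariance under $U(3)$ makes both $\mathbf S_A$ and $\mathbf l_A$ multiples of $\mathbf l_B$, with factors tending to 1. To first order in $G_A$, the limiting ground state changes by $\delta\phi=-G_A\phi/th$. Therefore both $\mathbf S_A$ and $\mathbf l_A$ equal

$$\mathbf l_B-k\,\Pi\,\mathbf S_B+o(\Sigma),\qquad k=\frac{2Jn}{th}<2,$$

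where $\Pi$ projects orthogonally to the axis of $\phi$. Subtracting the relation with $A\leftrightarrow B$ gives $(2-k\Pi)(\mathbf S_A-\mathbf S_B)=o(\Sigma)$. By (8), $|\mathbf S_A-\mathbf S_B|^2\ge|\mathbf S_A|^2+|\mathbf S_B|^2$. Hence $\Sigma=o(\Sigma)$, and the spins vanish.

It remains to exclude charge order. Now $tb_B=L_Ab_A$ and $tb_A=L_Bb_B$ with positive $L_\lambda$, so

$$L_AL_B=t^2,\qquad L_A|b_A|^2=L_B|b_B|^2. \tag{29}$$

Put $x_\lambda=1-2h_\lambda$, $v=V/2$ and $\zeta=\varepsilon+v$. Equation (5) becomes

$$L_Ax_A+vx_B=\zeta+2L_Aq_A. \tag{30}$$

Define $\nu_\lambda$ by $4|b_\lambda|^2=1-x_\lambda^2-\nu_\lambda$. Both $q_A$ and $\nu_A$ vanish for the ground-state projector. As functions of $E_A$ and $|b_B|^2$, they and their derivatives are thus $O(e^{-c/\tau})$. It follows that these two arguments differ between the sublattices by $O(|x_A-x_B|)$. Let $\simeq$ denote equality up to $O(e^{-c/\tau}|x_A-x_B|)$.

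Multiply (30) by $x_A$, subtract its counterpart, and use (29):

$$L_A-L_B\simeq\zeta(x_A-x_B).$$

Next multiply (30) by $L_B$, eliminate $L_Bx_B$ by the counterpart of (30), and subtract again:

$$(t^2-v^2)(x_A-x_B)\simeq-\zeta(L_A-L_B).$$

Since $t^2-v^2+\zeta^2=d$, we obtain $d\,(x_A-x_B)\simeq0$. The bound $d\ge c\tau$ forces $x_A=x_B$. The state is a pure BS phase, and this last contradiction proves the statement.

## CONCLUSION

In the mean field theory of triplet bosons, a condensate need not separate from the other orders. Under conditions (14) and (15), every equilibrium state is both superconducting and magnetic, and lies strictly below every mixture of pure phases. At strong coupling the Néel phase passes continuously into an antiferromagnetic superconductor above $T_*\approx0.83\,T_N$, and into a phase with all three orders below $T_*$. At fixed generic couplings, every mixed superconducting phase disappears on cooling.

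The coexistence conditions are sufficient rather than optimal, and our examples have larger $t/J$ and $V/J$ than the diagrams drawn in [4]. We have not treated the low-temperature limit on the surface $V=J+t^2/J$. Nor have we decided whether a non-magnetic supersolid can be stable at intermediate temperatures.
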